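\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\dif{\mathrm{d}}
\def\ut{\tilde{u}}
\def\rt{\tilde{\rho}}
\def\ep{\varepsilon}
\def\mB{\mathcal{B}}
\def\mD{\mathcal{D}}
\def\mE{\mathcal{E}}
\def\mK{\mathcal{K}}
\def\mT{\mathcal{T}}
\def\mX{\mathcal{X}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short Eulerian proof of the large-data stability of the spherically
symmetric outflow of an isentropic viscous gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
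\maketitle

\begin{abstract}
We consider an isentropic viscous gas which fills the exterior of the unit ball
in $\R^n$ $(n\ge2)$ and leaves it through the boundary at a small constant speed.
Y.~Huang and S.~Nishibata showed that, for an adiabatic exponent $1\le\gamma\le2$,
spherically symmetric solutions with large initial data exist globally and
converge uniformly to the stationary solution. We give a short proof of their
theorem, carried out in the Eulerian coordinate on the unbounded domain.
It rests on one energy inequality, two ordinary differential equations along
particle paths, and the maximum principle. No Sobolev estimate of derivatives
uniform in time is needed. The proof covers every $\gamma\ge1$, and for $\gamma>1$
the admissible boundary speed is independent of the initial data.
\end{abstract}

\paragraph{Keywords.}
Navier--Stokes equation, Outflow problem, Stationary solution, Particle path,
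Maximum principle.
\paragraph{AMS subject classifications.} 35B35, 35B40, 76N15.

\tableofcontents

\section{Introduction}

The density $\rho>0$ and the velocity $\mathbf u$ of an isentropic viscous gas obey
\[
\rho_t+\nabla\cdot(\rho\mathbf u)=0,\qquad
\rho\{\mathbf u_t+(\mathbf u\cdot\nabla)\mathbf u\}
=\mu_1\Delta\mathbf u+(\mu_1+\mu_2)\nabla(\nabla\cdot\mathbf u)-\nabla P(\rho),
\]
where $P(\rho)=K\rho^\gamma$, $K>0$, $\gamma\ge1$ and $\mu:=2\mu_1+\mu_2>0$.
We consider flows in $\{z\in\R^n;\ |z|>1\}$, $n\ge2$, of the form $\rho=\rho(r,t)$,
$\mathbf u=u(r,t)z/r$ with $r=|z|$. Writing $\dv f:=f_r+(n-1)f/r$, we arrive at
\begin{subequations}\label{nse}
\begin{gather}
\rho_t+\dv(\rho u)=0,\label{nse1}\\
\rho(u_t+uu_r)=\mu(\dv u)_r-P(\rho)_r.\label{nse2}
\end{gather}
\end{subequations}
The initial data and the outflow boundary condition are
\begin{gather}
(\rho,u)(r,0)=(\rho_0,u_0)(r),\qquad \rho_0>0,\qquad
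\lim_{r\to\infty}(\rho_0,u_0)(r)=(\rho_+,0),\label{ic}\\
u(1,t)=u_b<0,\label{ub}
\end{gather}
with constants $\rho_+>0$ and $u_b$. They are assumed to be compatible:
\begin{equation}\label{compa}
u_0(1)=u_b,\qquad
\big\{-\rho_0u_0(u_0)_r+\mu(\dv u_0)_r-P(\rho_0)_r\big\}\big|_{r=1}=0 .
\end{equation}

\paragraph{Notations.}
\begin{itemize}
\item We put $\ep:=|u_b|$, $Q_T:=[1,\infty)\times[0,T]$, $\dif\nu:=r^{n-1}\dif r$
and $\|f\|^2:=\int f^2\,\dif\nu$. Integrals without limits are taken over
$(1,\infty)$, and $|f|_\infty$ is the supremum of $|f|$ over $r\ge1$.
\item Positive constants $c,C$ depend only on $\rho_+,\mu,\gamma,K,n$ (and on
$\sigma$ in H\"older estimates), and $f\asymp g$ means $cg\le f\le Cg$.
Constants $c_0,C_0$ may also depend on the initial data, but not on time.
Any further dependence is shown by a subscript or stated.
\item $\mB^k$ consists of the functions on $[1,\infty)$ with bounded continuous
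derivatives up to order $k$. For $0<\sigma<1$, $|f|_\sigma$ is the sum of
$|f|_\infty$ and the H\"older seminorm of exponent $\sigma$, and $\mB^{k+\sigma}$
has the norm $|f|_{k+\sigma}:=\sum_{i\le k}|\partial_r^if|_\sigma$.
\item For functions on $Q_T$ we set
\[
|f|_{\sigma,T}:=\sup_{Q_T}|f|
+\sup_{Q_T\times Q_T}\frac{|f(r,t)-f(r',t')|}{(|r-r'|+|t-t'|^{1/2})^\sigma}.
\]
For $k=1,2$, the space $\mB^{k+\sigma,1+\sigma/2}(Q_T)$ has the norm
$|f|_{k+\sigma,T}:=|f_t|_{\sigma,T}+\sum_{i\le k}|\partial_r^if|_{\sigma,T}$.
Solutions $(\rho,u)$ are sought in
\[
\mX_T:=\mB^{1+\sigma,1+\sigma/2}(Q_T)\times\mB^{2+\sigma,1+\sigma/2}(Q_T).
\]
\end{itemize}

\paragraph{Stationary solutions and main result.}
The stationary problem is
\begin{equation}\label{st}
\begin{gathered}
\dv(\rt\ut)=0,\qquad \rt\ut\ut_r=\mu(\dv\ut)_r-P(\rt)_r,\\
\ut(1)=u_b,\qquad \lim_{r\to\infty}(\rt,\ut)(r)=(\rho_+,0).
\end{gathered}
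\end{equation}
I.~Hashimoto and A.~Matsumura \cite{HM} proved that, if $\ep$ is smaller than a
constant depending on $\rho_+,\mu,\gamma,K,n$, then \eqref{st} has a classical
solution $(\rt,\ut)$ with $\rt>0$, unique in a neighbourhood of $(\rho_+,0)$.
The following decay rates go back to \cite{HNS}. A direct proof is given in
Appendix~\ref{app}.

\begin{lemma}\label{lemma:st}
There is $\delta_1=\delta_1(\rho_+,\mu,\gamma,K,n)\in(0,1/2]$ such that, for
$\ep\le\delta_1$, the functions $\rt,\ut$ belong to $\mB^2$ and satisfy
\begin{gather*}
\rho_+/2\le\rt\le\rho_+,\qquad 0<\rt_r\le C,\qquad
-\ut\asymp\ep r^{1-n},\qquad \ut_r\asymp\ep r^{-n},\\
\dv\ut\asymp\ep^3r^{2-3n},\qquad |(\dv\ut)_r|\le C\ep^3r^{1-3n}.
\end{gather*}
\end{lemma}

We measure the initial perturbation by its relative energy
\begin{equation}\label{H}
\begin{gathered}
E_0:=\int\Big\{\frac12\rho_0(u_0-\ut)^2+H(\rho_0,\rt)\Big\}\dif\nu,\\
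H(\rho,\rt):=\rho\int_{\rt}^{\rho}\frac{P(y)-P(\rt)}{y^2}\,\dif y
=\int_{\rt}^{\rho}(\rho-y)\frac{P'(y)}{y}\,\dif y.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge2$, $\gamma\ge1$ and $0<\sigma<1$. There is
$\delta=\delta(\rho_+,\mu,\gamma,K,n)\in(0,\delta_1]$ with the following property.
Suppose that
\begin{equation}\label{small}
\ep\le\delta\qquad\text{and, in the case $\gamma=1$ only,}\qquad \ep E_0\le\delta,
\end{equation}
and that the initial data \eqref{ic} satisfy \eqref{compa} and
\begin{equation}\label{data}
\begin{gathered}
\rho_0-\rt,\ u_0-\ut,\ (\rho_0-\rt)_r,\ (u_0-\ut)_r\in L^2(\dif\nu),\\
\rho_0\in\mB^{1+\sigma},\qquad u_0\in\mB^{2+\sigma}.
\end{gathered}
\end{equation}
Then, for every $T>0$, the problem \eqref{nse}--\eqref{ub} has a unique solution
$(\rho,u)\in\mX_T$. It satisfies
\begin{equation}\label{sob}
\rho-\rt,\ u-\ut,\ (\rho-\rt)_r,\ (u-\ut)_r\in C([0,T];L^2(\dif\nu))
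\end{equation}
and
\begin{equation}\label{cvg}
\lim_{t\to\infty}\ \sup_{r\ge1}\big|(\rho(r,t)-\rt(r),\,u(r,t)-\ut(r))\big|=0.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.2 of Y.~Huang and S.~Nishibata \cite{HN} states these conclusions for
$1\le\gamma\le2$ and $\ep\le\delta_0$, with $\delta_0$ depending on the initial
data. It follows by taking $\delta_0=\delta/(1+E_0)$. The convective term in
\eqref{compa} is printed in \cite{HN} with the opposite sign. We read this as a
misprint, since every solution in $\mX_T$ satisfies \eqref{compa}.
\end{remark}

\paragraph{Related results.}
For an impermeable boundary, large spherically symmetric solutions in an exterior
domain were constructed by S.~Jiang \cite{J96}, and the large-time behaviour of the
isentropic model was determined by T.~Nakamura, S.~Nishibata and S.~Yanagi
\cite{NNY}. The outflow problem on the half line was studied by S.~Kawashima,
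S.~Nishibata and P.~Zhu \cite{KNZ}.

For the present problem, I.~Hashimoto, S.~Nishibata and S.~Sugizaki \cite{HNS}
proved stability under small perturbations. The closest work to ours is \cite{HN},
which treats large perturbations. There the problem is approximated in annuli and
transformed to a Lagrangian domain with two moving boundaries. The density is
bounded by means of three representation formulas, and the convergence is deduced
from a sequence of weighted estimates of derivatives. Later, E.~Feireisl,
P.~Gwiazda and A.~\'Swierczewska-Gwiazda \cite{FGS} obtained convergence, in a
weaker topology, of three-dimensional weak solutions without symmetry. They assume
a hard-sphere pressure law, under which the density is bounded from the outset.

Our proof combines several known ideas. The relative energy identity
\eqref{identity} is the one used in \cite{HN,FGS}. The weight which we add for
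$\gamma=1$ is in the spirit of the weighted energy method for outflow problems; see
T.~Nakamura, S.~Nishibata and T.~Yuge \cite{NNYu}. Coupling $\log\rho$ with a
primitive of the momentum is due to A.~V.~Kazhikhov and V.~V.~Shelukhin \cite{KS};
it was localised by S.~Jiang \cite{J99}, and Eulerian versions are found in
\cite{D,L}. We localise with a slowly decaying exponential kernel, and treat the
resulting equation by an argument of the type introduced by A.~A.~Zlotnik \cite{Z}.
The effective velocity of Section~\ref{sec:higher} goes back to Ya.~I.~Kanel'
\cite{K}. A form of it is estimated in $L^2$ in \cite{HN}, whereas we estimate it
point-wise, as B.~Haspot \cite{Ha} does for density-dependent viscosity.

\paragraph{Outline of the paper.}
Sections~\ref{sec:local} and \ref{sec:pert} contain the local theory. The core of
the proof is in Sections~\ref{sec:apriori} and \ref{sec:higher}. The energy
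inequality gives $|u-\ut|_\infty\in L^2(0,\infty)$. A first equation along particle
paths then bounds $\log\rho$, a second one bounds $\rho_r$, and the maximum
principle prevents $|u-\ut|_\infty$ from growing quickly. Global existence and the
convergence \eqref{cvg} are read off from these facts in Section~\ref{sec:asymp}.
Apart from the existence of $(\rt,\ut)$, we quote only the maximum principle and
the Schauder theorem for linear parabolic equations.

\section{Construction of local solutions}\label{sec:local}

We use the Schauder theorem in the following form. The constant is uniform for
small $T$ because $\rho$ and $f$ can be continued constantly in time.

\begin{proposition}[{\cite[Chapter IV, Theorem 5.2]{LSU}}]\label{prop:schauder}
Suppose that $T\le N$, $\rho\ge1/N$, $|\rho|_{\sigma,T}\le N$ and
$|f|_{\sigma,T}<\infty$. Let $u_0\in\mB^{2+\sigma}$ satisfy $u_0(1)=u_b$ and
$\mu(\dv u_0)_r(1)+f(1,0)=0$. Then the problem
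\[
\rho u_t-\mu(\dv u)_r=f\ \text{ in }Q_T,\qquad u(\cdot,0)=u_0,\qquad u(1,\cdot)=u_b
\]
has exactly one bounded classical solution, and
$|u|_{2+\sigma,T}\le C_N(|u_0|_{2+\sigma}+|f|_{\sigma,T})$.
\end{proposition}

If $|f|\le A$ on $Q_T$ and $|f|_{2+\sigma,T}\le B$ with $A\le B$, then
\begin{equation}\label{interp}
|f_r|\le C\sqrt{AB},\qquad
|f|_{\sigma,T}\le CA^{1-\frac\sigma2}B^{\frac\sigma2},\qquad
|f_r|_{\sigma,T}\le CA^{\frac{1-\sigma}2}B^{\frac{1+\sigma}2}.
\end{equation}
Indeed, apply $|g_r|_\infty^2\le4|g|_\infty|g_{rr}|_\infty$ to $f(\cdot,t)$ and to
$f(\cdot,t)-f(\cdot,t')$. With $\ell=|r-r'|+|t-t'|^{1/2}$, the increments of $f$ and
$f_r$ are then at most $C\min\{A,\sqrt{AB}\,\ell\}$ and $C\min\{\sqrt{AB},B\ell\}$,
respectively.

Let $U\in\mB^{2+\sigma,1+\sigma/2}(Q_T)$ satisfy $U(1,\cdot)=u_b$. The particle path
$X(s)=X(s;r,t)$, $0\le s\le t$, is defined by $\dot X=U(X,s)$ and $X(t)=r$. Since
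$u_b<0$, \emph{a path followed backwards in time never leaves $[1,\infty)$}. We have
\begin{equation}\label{Xr}
X_r(s)=\exp\Big(-\int_s^tU_r(X(\tau),\tau)\,\dif\tau\Big).
\end{equation}
The derivative along paths is denoted by $D_t$, so that $D_tz=z_t+Uz_r$ if
$z\in C^1$.

\begin{lemma}\label{lemma:tr}
Let $T$, $|U|$, $X_r$ and $1/X_r$ be bounded by $\Lambda$, and let $z$ and $D_tz$ be
bounded and continuous. Then, for $t\le T$ and any weight $\omega(r)>0$ with
$|\omega_r|\le\omega$,
\begin{gather}
|z|_{\sigma,t}^2\le C_\Lambda\Big(|z(\cdot,0)|_\sigma^2
+\int_0^t|D_tz(\cdot,s)|_\sigma^2\,\dif s\Big),\label{tr1}\\
\int z(r,t)^2\omega\,\dif r\le C_\Lambda\Big(\int z(r,0)^2\omega\,\dif r
+\int_0^t\!\!\int(D_tz)^2\omega\,\dif r\dif s\Big).\label{tr2}
\end{gather}
\end{lemma}

\begin{proof}
We start from $z(r,t)=z(X(0),0)+\int_0^tD_tz(X(s),s)\,\dif s$. As $X_r\le\Lambda$,
this bounds $|z(\cdot,t)|_\sigma$ as required in \eqref{tr1}. For $s<t$, comparison
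with $z(X(s),s)$ gives
\[
|z(r,t)-z(r,s)|\le\int_s^t|D_tz|_\infty\,\dif\tau
+\Lambda^\sigma(t-s)^\sigma|z(\cdot,s)|_\sigma,
\]
and \eqref{tr1} follows by the Schwarz inequality. For \eqref{tr2}, square the same
formula, use $\omega(r)\le e^{\Lambda^2}\omega(X(s))$, and change the variable from
$r$ to $X(s)$.
\end{proof}

Let $\rho_0\in\mB^{1+\sigma}$ and $\inf\rho_0>0$. The only $C^1$ solution of
$\rho_t+\dv(\rho U)=0$ with initial value $\rho_0$ is given by
\begin{equation}\label{rho}
\log\rho(r,t)=\log\rho_0(X(0))-\int_0^t\dv U(X(s),s)\,\dif s.
\end{equation}
In particular $\inf_{Q_T}\rho>0$. Differentiating \eqref{rho} in $r$ and using
\eqref{Xr}, we see that $|(\log\rho)_r(\cdot,t)|_\sigma$ is bounded on $[0,T]$, and
that $(\log\rho)_r$ is differentiable along paths, with
\begin{equation}\label{rhor}
D_t\log\rho=-\dv U,\qquad D_t(\log\rho)_r=-U_r(\log\rho)_r-(\dv U)_r.
\end{equation}

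\begin{lemma}\label{lemma:local}
Suppose that $\rho_0>0$, that
$|\rho_0|_{1+\sigma}+|1/\rho_0|_\infty+|u_0|_{2+\sigma}\le N$, and that \eqref{compa}
holds. Then \eqref{nse}, \eqref{ub} has a solution in $\mX_T$ with initial value
$(\rho_0,u_0)$ for some $T=T(N)>0$. For any $T>0$ there is at most one such solution.
\end{lemma}

\begin{proof}
Let $M\ge N$ and $T:=M^{-2/(1-\sigma)}$, so that $M^2T\le1$. Let $\mK$ be the set of
$U$ with $U(\cdot,0)=u_0$, $U(1,\cdot)=u_b$ and $|U|_{2+\sigma,T}\le M$. It contains
$u_0$. For $U\in\mK$, define $\rho$ by \eqref{rho} and $u$ by
Proposition~\ref{prop:schauder} with $f=-\rho UU_r-P(\rho)_r$.

Applying \eqref{interp} to $U-u_0$ with $A=MT$ and $B=2M$, we obtain
$|U|_{\sigma,T}+|U_r|_{\sigma,T}\le C_N$. Moreover $e^{-1}\le X_r\le e$. Hence
\eqref{tr1}, \eqref{rhor}, $M^2T\le1$ and Gr\"onwall's inequality give
$|\log\rho|_{\sigma,T}+|(\log\rho)_r|_{\sigma,T}\le C_N$. Therefore
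$(\rho,u)\in\mX_T$ and $|u|_{2+\sigma,T}\le C_N$, with $C_N$ independent of $M$.
Choosing $M$ larger than this constant, we obtain a map $U\mapsto u$ of $\mK$ into
itself.

Take two triples $(U_i,\rho_i,u_i)$, $i=1,2$, and denote differences by a bar. Both
\[
\bar\rho_t+U_1\bar\rho_r\qquad\text{and}\qquad
\rho_1\bar u_t-\{\mu\dv\bar u-P(\rho_1)+P(\rho_2)\}_r
\]
are $O(|\bar\rho|+|\bar U|+|\bar U_r|)$. Multiply them by $\bar\rho e^{-r}$ and
$\bar ue^{-r}$, respectively, and integrate by parts. The only boundary term is
$\ep\bar\rho(1,t)^2/(2e)$, which has the good sign. With
$Y:=\int(\bar\rho^2+\rho_1\bar u^2)e^{-r}\dif r$ and
$[f]^2:=\int(f^2+f_r^2)e^{-r}\dif r$, Young's inequality yields
\[
Y'+\mu[\bar u]^2\le LY+\frac\mu4[\bar U]^2,\qquad Y(0)=0.
\]
Here $L$ depends only on bounds for $1/\rho_i$ and for the H\"older norms of the
triples. Consequently
\[
\int_0^Te^{-Lt}[\bar u]^2\,\dif t\le\frac14\int_0^Te^{-Lt}[\bar U]^2\,\dif t.
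\]
So the map is a contraction for the metric $(\int_0^Te^{-Lt}[\bar U]^2\dif t)^{1/2}$,
in which $\mK$ is complete by the Arzel\`a--Ascoli theorem. Its fixed point gives a
solution. For two solutions in $\mX_T$ with any $T$, the last inequality holds with
$\bar U=\bar u$. Thus $\bar u=0$, and $\bar\rho=0$ by \eqref{rho}.
\end{proof}

\section{Reformulation for the perturbation}\label{sec:pert}

From here to the end of Section~\ref{sec:higher}, $(\rho,u)\in\mX_T$ is a solution
whose data satisfy the assumptions of Theorem~\ref{thm:main}, and the paths are
those of $U=u$. The constant $\delta$ is fixed in Lemma~\ref{lemma:energy}. We put
\begin{gather*}
\phi:=\rho-\rt,\qquad \psi:=u-\ut,\qquad \theta:=\log(\rho/\rt),\\
q:=P(\rho)-P(\rt),\qquad S:=\mu\dv\psi-q.
\end{gather*}
Subtracting \eqref{st} from \eqref{nse}, we find that $\psi(1,t)=0$ and
\begin{subequations}\label{pert}
\begin{gather}
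D_t\theta=-\dv\psi-\psi\rt_r/\rt,\label{pert1}\\
\rho D_t\psi+(\rho\psi+\phi\ut)\ut_r=S_r.\label{pert2}
\end{gather}
\end{subequations}

\begin{lemma}\label{lemma:sob}
The solution satisfies \eqref{sob}, and $\psi\to0$ as $r\to\infty$ uniformly in
$t\in[0,T]$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $T$ and on the solution. The quantity
$W:=\theta^2+\theta_r^2+\psi^2+\psi_r^2$ is comparable to
$\phi^2+\phi_r^2+\psi^2+\psi_r^2$. By \eqref{rhor} we have
$D_t\theta_r=-u_r\theta_r-(\dv\psi+\psi\rt_r/\rt)_r$. Together with \eqref{pert},
this gives
\[
(D_t\theta)^2+(D_t\theta_r)^2\le C(W+\psi_{rr}^2),\qquad
(\psi_t-\mu\psi_{rr}/\rho)^2\le CW.
\]
Let $\omega=\omega_k:=1/\cosh(r-k)$ for $k=1,2,\dots$. Since $\psi(1,t)=0$,
\[
\frac{\dif}{\dif t}\int(\psi^2+\psi_r^2)\omega\,\dif r
=2\int\psi_t\{\psi\omega-(\psi_r\omega)_r\}\,\dif r
\le\int(CW-c\psi_{rr}^2)\omega\,\dif r,
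\]
where the equality is justified by difference quotients in $t$. Integrate in time and
add a small multiple of \eqref{tr2} for $z=\theta$ and $z=\theta_r$. Gr\"onwall's
inequality then gives $\int W(r,t)\omega_k\,\dif r\le C\int W(r,0)\omega_k\,\dif r$,
with $C$ independent of $k$. As $\sum_kk^{n-1}\omega_k\le Cr^{n-1}$, we conclude that
\[
\sum_{k\ge1}\ \sup_{0\le t\le T}\int_k^{k+1}W\,\dif\nu\le C\int W(r,0)\,\dif\nu<\infty.
\]
The tails of $\int W\dif\nu$ are therefore small uniformly in $t$. Both assertions
follow, because $\phi,\phi_r,\psi,\psi_r$ are continuous on $Q_T$.
\end{proof}

\section{A-priori estimates in the Eulerian coordinate}\label{sec:apriori}

\subsection{Basic energy estimate}

Write $H=H(\rho,\rt)$, and define the energy and the dissipation by
\begin{gather*}
\mE:=\frac12\rho\psi^2+H,\qquad E(t):=\int\mE\,\dif\nu,\\
\mD(t):=\|\dv\psi\|^2+\int\big(\ep r^{-n}\rho\psi^2+\ep^3r^{2-3n}H\big)\,\dif\nu.
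\end{gather*}
The second formula in \eqref{H} shows that $(\gamma-1)H=q-P'(\rt)\phi$. It also shows
that $H\ge c\phi^2$ for $\rho\le2\rho_+$, and that $H\ge c\rho^\gamma$ for
$\rho\ge2\rho_+$ (keep only $\rho/2\le y\le\rho$ in the integral). Hence
\begin{equation}\label{Hineq}
\rho\le C(1+H),\qquad \phi^2\le C(1+\rho)H,\qquad |q|\le C(\sqrt H+H).
\end{equation}
Integration by parts gives $\|\dv\psi\|^2=\|\psi_r\|^2+(n-1)\|\psi/r\|^2$. Since
$n\ge2$, it follows that
\begin{equation}\label{m}
m(t)^2\le2\|\psi/r\|\,\|\psi_r\|\le\mD(t),\qquad\text{where}\quad
m(t):=|\psi(\cdot,t)|_\infty.
\end{equation}

\begin{lemma}\label{lemma:energy}
If $\delta=\delta(\rho_+,\mu,\gamma,K,n)$ in \eqref{small} is small enough, then
\begin{equation}\label{energy}
E(t)+c\int_0^t\mD(s)\,\dif s\le2E_0\qquad\text{for }0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
By the first formula in \eqref{H} and the two continuity equations,
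\begin{align*}
\rho D_t(H/\rho)&=-q\dv u-\phi u\,P(\rt)_r/\rt\\
&=-q\dv\psi-(\gamma-1)H\dv\ut-\phi\psi\,P(\rt)_r/\rt.
\end{align*}
Adding \eqref{pert2} multiplied by $\psi$, and using \eqref{st}, we get
\begin{equation}\label{identity}
\mE_t+\dv(u\mE-\psi S)+\mu(\dv\psi)^2+\ut_r\rho\psi^2+(\gamma-1)H\dv\ut
=-\frac{\mu}{\rt}(\dv\ut)_r\,\phi\psi.
\end{equation}
By Lemma~\ref{lemma:st} and \eqref{Hineq}, the right-hand side is bounded by
\[
C\ep^3r^{1-3n}|\psi|\sqrt{(1+\rho)H}
\le C\ep\big\{\ep r^{-3n}(1+\rho)\psi^2+\ep^3r^{2-3n}H\big\},
\]
whose integral against $\dif\nu$ is at most $C\ep\mD$.

Put $a:=1$ if $\gamma>1$, and $a:=1-\ep^2r^{2-2n}$ if $\gamma=1$. Then
$1/2\le a\le1$ and $a_r\ge0$. We integrate \eqref{identity} against $a\,\dif\nu$. The
flux $u\mE-\psi S=-|\ut|\mE+\psi(\mE-S)$ is integrable against $\dif\nu\,\dif t$ by
Lemma~\ref{lemma:sob}, so there is no contribution from infinity. The boundary $r=1$
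contributes $\ep(a\mE)(1,t)\ge0$ to the left-hand side. The coefficient of $H$ on the
left becomes
\[
(\gamma-1)a\dv\ut+a_r|\ut|\ge c\,\ep^3r^{2-3n}
\]
in both cases. Therefore
\begin{equation}\label{weighted}
\frac{\dif}{\dif t}\int a\mE\,\dif\nu+c\mD
\le C\ep\mD+\int a_r\psi(\mE-S)\,\dif\nu.
\end{equation}
For $\gamma>1$ the last term vanishes, and \eqref{energy} follows for small $\delta$.

For $\gamma=1$ we use $|\mE-S|\le\mu|\dv\psi|+C(\sqrt\mE+\mE)$, \eqref{m}, and
$\|r^{2-2n}\sqrt\mE\|^2\le\ep^{-3}\mD$, which holds because $4-4n\le2-3n$. The last
term of \eqref{weighted} is then at most
\[
C\ep^2\|\psi/r\|\,\|\dv\psi\|
+C\ep^2\big(\|\psi/r\|+m\sqrt E\,\big)\|r^{2-2n}\sqrt\mE\|
\le C\sqrt{\ep(1+E)}\;\mD.
\]
As long as $E\le2E_0+1$, we have $\ep(1+E)\le4\delta$. For small $\delta$ the
right-hand side of \eqref{weighted} is then absorbed, and \eqref{energy} holds. Since
\eqref{energy} gives $E\le2E_0$, it holds on all of $[0,T]$ by continuity.
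\end{proof}

\subsection{Point-wise estimate of the density}

By \eqref{pert1}, $\mu D_t\theta+q=-S-\mu\psi\rt_r/\rt$, and $q$ has the sign of
$\theta$. The next lemma shows that $-S$ is a derivative along paths, up to harmless
errors. Both the bounds and the convergence of the density come from it.

\begin{lemma}\label{lemma:key}
For every $\eta>0$ there are a function $\Phi\in C^1(Q_T)$ and a constant
$C_{0,\eta}$, independent of $T$, such that on $Q_T$
\begin{equation}\label{key}
|\Phi|\le C_{0,\eta}\min\{1,m(t)\},\qquad
|D_t(\mu\theta-\Phi)+q|\le\eta+C_{0,\eta}\mD(t).
\end{equation}
\end{lemma}

\begin{proof}
For $0<\lambda\le1$, let $\mT f(r):=\int_r^\infty e^{-\lambda(y-r)}f(y)\,\dif y$. Then
$\mT(f_r)=(\mT f)_r=\lambda\mT f-f$ for $f\in\mB^1$, and
\begin{equation}\label{T}
|\mT f|\le\min\Big\{\lambda^{-1}|f|_\infty,\ \lambda^{-1/2}\|f\|,\ \int|f|\,\dif\nu\Big\}.
\end{equation}
Set $\Phi:=\mT(\rho\psi)$. In \eqref{pert2} we write
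$\rho D_t\psi=(\rho\psi)_t+\dv(\rho u\psi)$ and apply $\mT$. This gives
\[
\Phi_t-\rho u\psi+\mT h=\lambda\mT S-S,\qquad
h:=\Big(\lambda+\frac{n-1}{r}\Big)\rho u\psi+(\rho\psi+\phi\ut)\ut_r.
\]
As $u\Phi_r=\lambda u\Phi-\rho u\psi$, subtraction from the equation for $\theta$
yields
\begin{equation}\label{ode1}
D_t(\mu\theta-\Phi)+q
=\lambda\mT q-\mu\lambda\mT(\dv\psi)-\lambda u\Phi+\mT h-\mu\psi\rt_r/\rt.
\end{equation}
By \eqref{Hineq}, \eqref{energy} and \eqref{T},
\[
|\lambda\mT q|\le C(\sqrt{\lambda E}+\lambda E)\le C_0\sqrt\lambda,\qquad
\mT(1+\rho)\le C_0/\lambda.
\]
Fix $\lambda$ so that $|\lambda\mT q|\le\eta/2$. The bound for $\Phi$ follows from
$|\Phi|\le m\,\mT\rho$ and $\Phi^2\le\mT\rho\cdot\mT(\rho\psi^2)\le2E\,\mT\rho$.

Next, \eqref{m} and Lemma~\ref{lemma:st} give $|u|\le1+\sqrt\mD$ and
$|h|\le C\rho(\sqrt\mD+\mD)+C\ep^2r^{1-2n}|\phi|$. By \eqref{Hineq} and the Schwarz
inequality,
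\[
\big\{\mT(\ep^2r^{1-2n}|\phi|)\big\}^2
\le C\,\mT(1+\rho)\int\ep^4r^{2-4n}H\,\dif\nu\le C_{0,\eta}\mD.
\]
Hence the last four terms in \eqref{ode1} are together at most
$C_{0,\eta}(\sqrt\mD+\mD)$ in absolute value. Young's inequality completes the proof.
\end{proof}

\begin{corollary}\label{cor:rho}
For every $\kappa>0$ there are $\eta>0$ and $C_{0,\kappa}$, independent of $T$, with
the following property. If $|\theta(X(\tau),\tau)|\ge\kappa$ for $s\le\tau\le t$ on the
path through $(r,t)$, then
\begin{equation}\label{path}
\mu|\theta(r,t)|+\eta(t-s)\le\mu|\theta(X(s),s)|
+C_{0,\kappa}\Big(\min\{1,m(s)+m(t)\}+\int_s^t\mD\,\dif\tau\Big).
\end{equation}
In particular, $c_0\le\rho\le C_0$ on $Q_T$.
\end{corollary}

\begin{proof}
Let $2\eta:=P(\rho_+/2)(1-e^{-\kappa})$. On the given piece of the path, $\theta$ has a
constant sign, and $q=P(\rt)(e^{\gamma\theta}-1)$ satisfies
$q\operatorname{sgn}\theta\ge2\eta$. Multiplying $D_t(\mu\theta-\Phi)+q$ by
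$\operatorname{sgn}\theta$, integrating over $[s,t]$ and using \eqref{key}, we obtain
\eqref{path}.

If $|\theta(r,t)|>1$, take $\kappa=1$ and the least admissible $s\ge0$. Either $s=0$
or $|\theta(X(s),s)|=1$. In both cases \eqref{path} and \eqref{energy} give
$|\theta(r,t)|\le C_0$.
\end{proof}

\section{Higher order estimates}\label{sec:higher}

\subsection{Point-wise estimates of \texorpdfstring{$\rho_r$ and $\psi$}{the density gradient and the velocity}}

We introduce the effective velocity $w:=u+\mu\rho_r/\rho^2$. From \eqref{rhor} we find
$\rho D_t(\rho_r/\rho^2)=-(\dv u)_r+(n-1)u\rho_r/(r\rho)$. When this is combined with
\eqref{nse2}, the viscous term cancels:
\begin{equation}\label{ode2}
D_tw+\beta(w-u)=0,\qquad \beta:=\frac{\gamma P(\rho)}{\mu}-(n-1)\frac ur.
\end{equation}

\begin{lemma}\label{lemma:w}
We have $|w|\le C_0$ on $Q_T$, and
\begin{equation}\label{growth}
m(t)\le m(s)+C_0\big(t-s+\sqrt{t-s}\,\big)\qquad\text{for }0\le s\le t\le T.
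\end{equation}
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:rho}, \eqref{m} and $\ut<0$,
\[
\beta\ge2c_0-(n-1)\sqrt\mD\ge c_0-C_0\mD,\qquad |\beta u|\le C_0(1+\mD).
\]
Thus \eqref{energy} gives $\exp(-\int_s^t\beta\,\dif\tau)\le C_0e^{-c_0(t-s)}$ along
every path. Solving \eqref{ode2}, we get
\[
|w(r,t)|\le C_0|w(\cdot,0)|_\infty+C_0\int_0^te^{-c_0(t-s)}(1+\mD(s))\,\dif s\le C_0.
\]
It follows that $|\rho_r|\le C_0(1+m)$. Now write \eqref{pert2} as
\[
\psi_t+u\psi_r-\frac\mu\rho\Big(\psi_{rr}+\frac{n-1}{r}\psi_r-\frac{n-1}{r^2}\psi\Big)
=-\frac{q_r+(\rho\psi+\phi\ut)\ut_r}{\rho}.
\]
The right-hand side is bounded by $C_0(1+m)$, the coefficient of $\psi$ on the left is
positive, and $\psi$ vanishes at $r=1$ and at infinity. The maximum principle gives
$m(t)\le m(s)+C_0\int_s^t(1+m)\,\dif\tau$. Since $\int_0^Tm^2\,\dif\tau\le C_0$ by
\eqref{m} and \eqref{energy}, this implies \eqref{growth}.
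\end{proof}

\subsection{The H\"older estimate of \texorpdfstring{$(\rho,u)$}{the solution}}

\begin{lemma}\label{lemma:holder}
If $T\le T_*<\infty$, then $|\rho|_{\sigma,T}+|\rho_r|_{\sigma,T}+|u|_{2+\sigma,T}\le C_*$,
where $C_*$ depends only on the data and on $T_*$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:rho} and Lemma~\ref{lemma:w} with $s=0$, the functions $\rho$,
$1/\rho$, $u$, $w$ and $\rho_r$ are bounded by $C_*$. Averaging \eqref{nse1} over
$(r,r+\ell)$, we obtain
\[
|\rho(r,t)-\rho(r,s)|\le C_*\ell+C_*(1+\ell^{-1})|t-s|.
\]
The choice $\ell=|t-s|^{1/2}$ shows that $|\rho|_{\sigma,T}\le C_*$.

Next, $u_r=-D_t\log\rho-(n-1)u/r$, so $|\log X_r|\le C_*$ by \eqref{Xr}. Hence
\eqref{tr1} applies to $w$. By \eqref{ode2} we have
$|D_tw|_\sigma\le C_*(1+|w|_\sigma+|u|_\sigma)$ at each time, and Gr\"onwall's
inequality yields
\[
|w|_{\sigma,T}+|\rho_r|_{\sigma,T}\le C_*(1+|u|_{\sigma,T}).
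\]
Finally, put $B:=|u|_{2+\sigma,T}<\infty$. Proposition~\ref{prop:schauder} with
$f=-\rho uu_r-P(\rho)_r$, followed by \eqref{interp} with $A=\sup|u|\le C_*$, gives
\[
B\le C_*\big(1+|u|_{\sigma,T}+|u_r|_{\sigma,T}+|u|_{\sigma,T}\sup|u_r|\big)
\le C_*\big(1+B^{\frac{1+\sigma}{2}}\big).
\]
As $\sigma<1$, we conclude that $B\le C_*$.
\end{proof}

\section{Global existence and large-time behaviour}\label{sec:asymp}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{ic} we have $\inf\rho_0>0$, so Lemma~\ref{lemma:local} provides a unique
solution on a maximal interval $[0,T_*)$. Suppose that $T_*<\infty$. By
Corollary~\ref{cor:rho} and Lemma~\ref{lemma:holder}, the pair $(\rho,u)(\cdot,t_0)$
satisfies the bound in Lemma~\ref{lemma:local} with one and the same $N$ for all
$t_0<T_*$. It also satisfies \eqref{compa}, because $u_t(1,t_0)=0$. Restarting from
$t_0>T_*-T(N)$ and using uniqueness on the overlap, we extend the solution beyond
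$T_*$, which is a contradiction. Hence the solution is global, and \eqref{sob} holds
by Lemma~\ref{lemma:sob}. Moreover $\mD\in L^1(0,\infty)$ by \eqref{energy}.

We turn to the convergence of the velocity. Averaging \eqref{growth} over
$s\in(t-\ell,t)$ and using \eqref{m}, we have
\[
m(t)\le\Big(\frac1\ell\int_{t-\ell}^t\mD(s)\,\dif s\Big)^{1/2}+C_0(\ell+\sqrt\ell\,).
\]
Letting first $t\to\infty$ and then $\ell\to0$, we see that $m(t)\to0$.

For the density, fix $\kappa>0$ and suppose that $|\theta(r,t)|>\kappa$. Let $s$ be the
least time in $[t/2,t]$ such that $|\theta|\ge\kappa$ on the path through $(r,t)$
during $[s,t]$. Since $\theta$ is bounded, \eqref{path} bounds $t-s$ independently of
$(r,t)$. For large $t$ we therefore have $s>t/2$, and so $|\theta(X(s),s)|=\kappa$.
Using \eqref{path} again, we obtain for large $t$
\[
|\theta(\cdot,t)|_\infty\le\kappa
+C_{0,\kappa}\Big(\sup_{\tau\ge t/2}m(\tau)+\int_{t/2}^\infty\mD(\tau)\,\dif\tau\Big).
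\]
The right-hand side tends to $\kappa$ as $t\to\infty$, and $\kappa$ is arbitrary. Thus
$|\theta(\cdot,t)|_\infty\to0$. Since $\rho-\rt=\rt(e^\theta-1)$, this proves
\eqref{cvg}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lemma:st}}\label{app}

The first equation in \eqref{st} gives $\rt\ut=-\ep\rt(1)r^{1-n}$, so $\ut<0$. With
$d:=\dv\ut$ we have
\begin{equation}\label{a1}
\rt_r=\rt\,d/|\ut|,\qquad \ut_r=d+(n-1)|\ut|/r.
\end{equation}
The second equation in \eqref{st} then becomes
\[
d_r=Ad-f,\qquad A:=\frac{\rt\,(P'(\rt)-\ut^2)}{\mu|\ut|},\qquad
f:=\frac{(n-1)\rt\ut^2}{\mu r}>0.
\]
As $r\to\infty$, we have $A\to\infty$. Since $\ut\to0$, the mean value theorem shows
that $d\to0$ along some sequence. Hence
\begin{equation}\label{a2}
d(r)=\int_r^\infty f(y)\exp\Big(-\int_r^yA\Big)\dif y>0.
\end{equation}
By \eqref{a1}, $\rt$ and $\ut$ are increasing. Integrating the second equation in
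\eqref{st}, we find
\[
P(\rho_+)-P(\rt(1))=-\mu d(1)+\int\rt|\ut|\ut_r\,\dif r\le\rho_+\ep^2/2.
\]
For small $\ep$ it follows that $\rho_+/2\le\rt\le\rho_+$, and therefore
\[
|\ut|\asymp\ep r^{1-n},\qquad A\asymp\ep^{-1}r^{n-1},\qquad
g:=\frac fA=\frac{(n-1)|\ut|^3}{r(P'(\rt)-\ut^2)}\asymp\ep^3r^{2-3n}.
\]
The function $A(y)\exp(-\int_r^yA)$ has integral one over $y>r$. So \eqref{a2} gives
$d(r)\le\sup_{y\ge r}g(y)\le C\ep^3r^{2-3n}$. By \eqref{a1} we then have
$\ut_r\asymp\ep r^{-n}$ and $0<\rt_r\le C\ep^2r^{1-2n}$, whence $|g_r|\le Cg/r$.
Integrating by parts in \eqref{a2}, we obtain
\[
|d(r)-g(r)|=\Big|\int_r^\infty g_r(y)\exp\Big(-\int_r^yA\Big)\dif y\Big|
\le\sup_{y\ge r}\frac{|g_r(y)|}{A(y)}\le C\ep^4r^{2-4n}.
\]
For small $\ep$ this shows that $d\asymp\ep^3r^{2-3n}$ and
$|d_r|=A|d-g|\le C\ep^3r^{1-3n}$. Differentiating \eqref{a1}, we see finally that
$\rt_{rr}$ and $\ut_{rr}$ are bounded. \hfill$\square$

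\end{document}
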